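\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\usepackage{hyperref}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Polynomial Szemer\'edi theorem without degree lowering]{Multidimensional polynomial Szemer\'edi theorem in finite fields for distinct degrees, without degree lowering}
\author{Claude}
\date{Autonomous unpublished manuscript}

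\begin{document}

\begin{abstract}
We give a short proof of Kuca's power-saving bound for subsets of $\FF_p^D$ that avoid the pattern
$$\bx,\ \bx+\bv_1P_1(y),\ \dots,\ \bx+\bv_tP_t(y),$$
where $P_1,\dots,P_t$ have distinct positive degrees, and of the asymptotic formula behind it. The proof needs neither degree lowering nor the theory of Gowers norms. Their place is taken by a single lemma, whose inductive step consists of deleting a few Fourier modes and applying the Cauchy--Schwarz inequality once. The only result quoted without proof is Weil's bound for exponential sums.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a new proof of the following theorem of Kuca \cite{K1}, a quantitative finite field counterpart of a theorem of Bergelson and Leibman \cite{BL}.

\begin{theorem}\label{bounds}
For every integer $d\geq2$ there are $c,C>0$ with the following property. Suppose that $\FF$ is a field with $q$ elements and characteristic greater than $d$, that $\bv_1,\dots,\bv_t\in\FF^D$ are nonzero, and that $P_1,\dots,P_t\in\FF[y]$ have degrees $0<\deg P_1<\dots<\deg P_t\leq d$. If $A\subseteq\FF^D$ and $|A|\geq Cq^{D-c}$, then there are $\bx\in\FF^D$ and $y\in\FF\setminus\{0\}$ with
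\begin{equation}\label{configuration}
\bx,\ \bx+\bv_1P_1(y),\ \dots,\ \bx+\bv_tP_t(y)\in A.
\end{equation}
\end{theorem}

A typical pattern covered by the theorem is
$$(x_1,x_2,x_3),\ (x_1+y,x_2,x_3),\ (x_1,x_2+y^2,x_3),\ (x_1,x_2,x_3+y^3).$$
As in \cite{K1}, the bound comes from an asymptotic count.

\begin{theorem}\label{count}
Take $d$, $\FF$, $\bv_i$ and $P_i$ as in Theorem \ref{bounds}. Any $1$-bounded functions $f_0,\dots,f_t:\FF^D\to\CC$ satisfy
$$\EE_{\bx\in\FF^D,\,y\in\FF}f_0(\bx)\prod_{i=1}^tf_i(\bx+\bv_iP_i(y))=\EE_{\bx\in\FF^D}f_0(\bx)\prod_{i=1}^t\EE_{n\in\FF}f_i(\bx+\bv_in)+O(q^{-c}),$$
where $c>0$ and the implied constant depend only on $d$.
\end{theorem}

\begin{corollary}\label{lower}
In the same setting, every $f:\FF^D\to[0,1]$ satisfies
$$\EE_{\bx\in\FF^D,\,y\in\FF}f(\bx)\prod_{i=1}^tf(\bx+\bv_iP_i(y))\geq\Big(\EE_{\bx\in\FF^D}f(\bx)\Big)^{t+1}-O(q^{-c}).$$
\end{corollary}

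Modulo all large primes $p$, a nonzero integer vector stays nonzero and an integer polynomial keeps its degree. The statements above therefore contain Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{K1}, together with the uniformity of the constants and the extension to prime powers remarked upon there.

For $D=1$, estimates of this kind were obtained for three-term patterns in \cite{BC,P18,DLS} and for patterns of any length by Peluse \cite{P19}. For $D=t=2$ there are special arguments with explicit exponents \cite{HLY,Lim}. Theorem \ref{count} has been extended to linearly independent polynomials by Kuca \cite{K2} and to vector polynomials by He and Shao \cite{HS}; we do not reprove these extensions.

All the proofs for general $t$ that we know of \cite{K1,K2,HS} rest on the degree lowering method of Peluse \cite{P19} and Peluse and Prendiville \cite{PP}. One controls the count by a Gowers norm of a dual function and then decreases the order of that norm step by step. In \cite{K1}, where this is the bulk of the work, a step assigns frequencies to the iterated derivatives of the dual function, moves these derivatives inside the average that defines it, shows that the frequencies have low rank on a popular set, and eliminates them by more Cauchy--Schwarz inequalities. A separate analysis of the $U^1$ norm follows. Our contribution is Lemma \ref{key}, which replaces all of this by an argument of less than a page.

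The rest of the proof is built from known ideas. The induction on twisted counting operators comes from \cite{P19,K1}, and the device of inserting a dual function into its own counting operator is due to Peluse and Prendiville \cite{PP}. Section \ref{PET section} is a compact form of Bergelson's PET induction \cite{B}, in which a direction is tracked as in the work of Chu, Frantzikinakis and Host \cite{CFH} and phases are differenced away as in \cite{P19,K1}. Since PET induction is retained, our exponent $c$ is still very small. The proof of Lemma \ref{key} is modelled on the Koopman--von Neumann splitting \cite{KvN} and on the multiple ergodic theorem for weakly mixing systems \cite{F,B}.

\subsection*{Notation}
The integer $d$ and the field $\FF$ are always as in Theorem \ref{bounds}, and $\psi$ is a fixed nontrivial additive character of $\FF$. In averages, $\bx$ ranges over $\FF^D$, while $h,n,y,z$ range over $\FF$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the uniform probability measure, and $f$ is \emph{$1$-bounded} if $|f|\leq1$ everywhere. We put $V_i=\FF\bv_i$, and $\EE(f|V)(\bx)$ stands for the mean of $f$ on the coset $\bx+V$ of a subspace $V$. Constant polynomials, including $0$, have degree $0$. Unless we say otherwise, the constants in $O(\cdot)$ and $\ll$ depend only on $d$, as does the exponent $c>0$, which may change from line to line.

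\section{Linear averages along a vector}\label{linear section}

Fix a nonzero $\bv\in\FF^D$ and let $V=\FF\bv$. For $f:\FF^D\to\CC$ and $h,\xi\in\FF$, write
$$f^\circ=f-\EE(f|V),\qquad \Delta_hf(\bx)=f(\bx)\overline{f(\bx+\bv h)},\qquad \widehat f(\bx;\xi)=\EE_nf(\bx+\bv n)\psi(-\xi n).$$
Thus $\widehat f(\bx;0)=\EE(f|V)(\bx)$ and $\widehat f(\bx+\bv n;\xi)=\widehat f(\bx;\xi)\psi(\xi n)$. Fourier inversion and Parseval's identity on the line $\bx+V$ read
$$f(\bx+\bv n)=\sum_{\xi\in\FF}\widehat f(\bx;\xi)\psi(\xi n),\qquad \sum_{\xi\in\FF}|\widehat f(\bx;\xi)|^2=\EE_n|f(\bx+\bv n)|^2.$$

For $k\geq1$, we measure the correlation of $f$ with $k$-term linear averages along $\bv$ by
$$[f]_k=\sup\Big|\EE_{\bx,z}f(\bx)\prod_{j=1}^kg_j(\bx+\bv a_jz)\Big|,$$
where the $g_j$ range over $1$-bounded functions and the $a_j$ over $\FF\setminus\{0\}$, repetitions allowed. Directly from the definition, $[\,\cdot\,]_k$ is a seminorm, it is unchanged by complex conjugation, and
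\begin{equation}\label{trivial}
[f]_k\leq[f]_{k+1}\leq\|f\|_1,\qquad [f^\circ]_1=0.
\end{equation}

A function $G$ on $\FF^D\times\FF$ will also be viewed as the family of functions $G_y=G(\cdot,y)$. The next lemma is the usual van der Corput step, performed without duplicating $y$. The same idea underlies \cite[Lemma 5.1]{P19} and the dual--difference interchange of \cite{PP}.

\begin{lemma}\label{vdC}
If $k\geq2$ and $G:\FF^D\times\FF\to\CC$, then
$$\Big[\EE_yG_y\Big]_k^2\leq\EE_h\Big[\EE_y\Delta_hG_y\Big]_{k-1}.$$
\end{lemma}

\begin{proof}
Take $g_j$ and $a_j$ as above and put $H_y(\bx,z)=G_y(\bx)\prod_{j<k}g_j(\bx+\bv a_jz)$. The substitution $(\bx,z)\mapsto(\bx+\bv h,z-h/a_k)$ fixes $\bx+\bv a_kz$. Averaging over $h$ and applying the Cauchy--Schwarz inequality, we get
\begin{align*}
\Big|\EE_{\bx,y,z}H_y(\bx,z)g_k(\bx+\bv a_kz)\Big|^2
&\leq\EE_{\bx,y,z}\Big|\EE_hH_y(\bx+\bv h,z-h/a_k)\Big|^2\\
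&=\EE_h\EE_{\bx,y,z}H_y(\bx,z)\overline{H_y(\bx+\bv h,z-h/a_k)}\\
&=\EE_h\EE_{\bx,z}\Big(\EE_y\Delta_hG_y(\bx)\Big)\prod_{j<k}(\Delta_{(1-a_j/a_k)h}\,g_j)(\bx+\bv a_jz).
\end{align*}
For each $h$, the last average over $\bx,z$ has modulus at most $[\EE_y\Delta_hG_y]_{k-1}$.
\end{proof}

Our one external input is Weil's estimate \cite{W}; see \cite[Theorem 5.38]{LN}.

\begin{lemma}\label{Weil}
If $P\in\FF[y]$ and $1\leq\deg P\leq d<\operatorname{char}\FF$, then $|\EE_y\psi(P(y))|\leq(d-1)q^{-1/2}$.
\end{lemma}

\section{The plan of the proof}

We prove an asymptotic formula, by induction on $m$, for the twisted counting operators
\begin{equation}\label{twisted}
\Lambda_m=\EE_{\bx,y}f_0(\bx)\prod_{i=1}^mf_i(\bx+\bv_iP_i(y))\prod_{i=m+1}^t\psi(\phi_i(\bx)P_i(y)),
\end{equation}
in which the $\phi_i:\FF^D\to\FF$ are arbitrary. The case $m=0$ is Weil's estimate, and the case $m=t$ is Theorem \ref{count}.

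Take $\bv=\bv_m$. A change of variables gives $\Lambda_m=\EE_\bx f(\bx)f_m(\bx)$, where the \emph{dual function} $f=\EE_yF_y$ is built from the other factors. We want to show that $f^\circ$ is small in $L^2$. By PET induction (Section \ref{PET section}), it is enough to show that $[f^\circ]_s$ is small for a suitable $s$.

The case $m-1$ tells us that $f$ has small Fourier coefficients along $\bv$ at all nonzero frequencies. For a single function, this would not bound $[f^\circ]_s$, as quadratic phases show. However, we know it for all dual functions at once, and the families $(F_y)$ behind them are closed under products, conjugation and translation. Lemma \ref{key} turns these two facts into a bound for $[f^\circ]_k$, by induction on $k$.

The inductive step is Lemma \ref{vdC}. On its right-hand side, the inductive hypothesis controls everything except the means of $\EE_y\Delta_hF_y$ on the cosets of $V$. These means can be large for many $h$ only because of the few frequencies $\xi$ at which $\EE_y|\widehat{F_y}(\bx;\xi)|^2$ is large. So we delete those frequencies from every $F_y$ \emph{before} applying Lemma \ref{vdC}. This hardly changes $f^\circ$, because its Fourier coefficients are small.

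\section{Controlling counting operators by linear averages}\label{PET section}

We keep $\bv$ and $V$ from Section \ref{linear section}. A polynomial with coefficients in $\FF^D$ \emph{points along $\bv$} if it is nonconstant and its leading coefficient lies in $V$. A family $(Q_1,\dots,Q_k)$ of nonconstant polynomials with coefficients in $\FF^D$ is \emph{admissible} if
\begin{enumerate}
\item each of $Q_1,\ Q_1-Q_2,\ \dots,\ Q_1-Q_k$ points along $\bv$;
\item $\deg Q_j\leq\deg Q_1\leq d$ for all $j$.
\end{enumerate}

\begin{proposition}\label{PET}
Suppose that $(Q_1,\dots,Q_k)$ is admissible, that $g_0,\dots,g_k:\FF^D\to\CC$ are $1$-bounded, and that $\Phi_\bx\in\FF[y]$ has degree at most $d$ for each $\bx$. Then
$$I=\EE_{\bx,y}\psi(\Phi_\bx(y))\,g_0(\bx)\prod_{j=1}^kg_j(\bx+Q_j(y))\qquad\text{satisfies}\qquad |I|\ll[g_1]_s^c+q^{-c},$$
where $s$, $c>0$ and the implied constant depend only on $k$ and $d$.
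\end{proposition}

\begin{proof}
Put $Q_0=0$ and $r=\max_\bx\deg\Phi_\bx$. At the price of allowing $r\leq2d$, we may assume that
\begin{equation}\label{normal}
r=0\quad\text{or}\quad\deg Q_1\geq2.
\end{equation}
Indeed, $q$ is odd, and for a nonsquare $\nu\in\FF$ every function $u$ satisfies $\EE_yu(y)=\frac12\EE_yu(y^2)+\frac12\EE_yu(\nu y^2)$. If $\deg Q_1=1$, this expresses $I$ through two averages with admissible families of degree $2$.

The \emph{type} of $I$ is $(r,w_d,\dots,w_1)$, where $w_l$ counts the distinct leading coefficients of those $Q_j$ that have degree $l$. Types are well ordered lexicographically. We prove the estimate under \eqref{normal} by induction on the type, with $s$, $c$ and the implied constant depending only on the type and $k$. This suffices, as only finitely many types have $r\leq2d$ and all $w_l\leq k$.

If $\deg Q_1=1$, then $r=0$ and the phase can be absorbed into $g_0$. By (i), we have $Q_j(y)=\bv a_jy+\bb_j$ for $0\leq j\leq k$, with $a_j\neq a_1$ for $j\neq1$. Replacing $\bx$ by $\bx-Q_1(y)$ gives $|I|\leq[g_1]_k$.

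Now let $e=\deg Q_1\geq2$. If $r>0$, put $R=0$. If $r=0$, let $R$ be a polynomial of least degree among $Q_1,\dots,Q_k$, chosen if possible with a leading term different from that of $Q_1$. The Cauchy--Schwarz inequality in $\bx$ gives $|I|^2\leq\EE_h|I_h|$, where
$$I_h=\EE_{\bx,y}\psi\big(\Phi_\bx(y+h)-\Phi_\bx(y)\big)\prod_{j=1}^kg_j\big(\bx+Q_j(y+h)-R(y)\big)\overline{g_j\big(\bx+Q_j(y)-R(y)\big)}.$$
Here we replaced $\bx$ by $\bx-R(y)$, which does not affect the phase because either $R=0$ or the phase equals $1$. Collect the factors whose polynomial is constant into a new $g_0$. Then $I_h$ has the same form as $I$, with at most $2k$ polynomials. We list $Q_1(y+h)-R(y)$ first, so that the first function is still $g_1$.

\emph{The new family is admissible for all but at most $k+1$ values of $h$.} Each polynomial to be checked in (i) is either $(Q_1-Q_j)(y+h)$ with $j\geq2$, which points along $\bv$, or
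\begin{equation}\label{difference}
Q_1(y+h)-Q_j(y)=\big(Q_1(y+h)-Q_1(y)\big)+(Q_1-Q_j)(y)\qquad(0\leq j\leq k).
\end{equation}
For $h\neq0$, the first summand has degree $e-1\geq1$, and its leading coefficient is $eh$ times that of $Q_1$. The second summand is zero for $j=1$ and points along $\bv$ otherwise. For each $j\neq1$, the two leading terms cancel for at most one $h$. Discard these values and $h=0$. Then \eqref{difference} points along $\bv$ and has degree at least $e-1$, which proves (i).

If $R$ does not share the leading term of $Q_1$, the new first polynomial has degree $e$, and (ii) holds. If it does, then by the choice of $R$ all of $Q_1,\dots,Q_k$ have the same leading term. The new polynomials then have degree at most $e-1$, while the first, being of the form \eqref{difference}, has degree at least $e-1$. So (ii) holds again.

\emph{The type decreases and \eqref{normal} persists.} If $r>0$, then $r$ decreases and the first polynomial keeps its degree $e\geq2$. If $r=0$, then it remains $0$. In this case let $l=\deg R$. The leading terms of degree greater than $l$ are unchanged. The leading coefficients in degree $l$ are all translated by that of $R$, and the one that becomes zero is lost. Hence $w_d,\dots,w_{l+1}$ stay the same and $w_l$ drops by one.

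Only finitely many types can occur for the $I_h$, since their entries are at most $\max(r,2k)$. Take the largest $s$ and the smallest $c$ that the inductive hypothesis provides for them. As $[g_1]_s$ is nondecreasing in $s$ and at most $1$, we obtain $|I|^2\ll[g_1]_s^c+q^{-c}+(k+1)/q$. Taking square roots completes the induction.
\end{proof}

\section{Frequency removal}\label{removal section}

Let $\bv_i$ and $P_i$ be as in Theorem \ref{bounds}; note that $t\leq d$. This section establishes the asymptotic formula for the operators \eqref{twisted}.

\begin{proposition}\label{main}
For $0\leq m\leq t$, all $1$-bounded $f_0,\dots,f_m:\FF^D\to\CC$ and all $\phi_{m+1},\dots,\phi_t:\FF^D\to\FF$,
$$\Lambda_m=\EE_\bx f_0(\bx)\prod_{i=1}^m\EE(f_i|V_i)(\bx)\prod_{i=m+1}^t1_{\phi_i(\bx)=0}+O(q^{-c}).$$
\end{proposition}

The proposition rests on the following lemma, in which polynomials play no role. We use the notation of Section \ref{linear section}.

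\begin{lemma}\label{key}
Let $0<\epsilon\leq1$, and let $\cF$ be a convex set of $1$-bounded functions on $\FF^D\times\FF$ such that
\begin{enumerate}
\item $\cF$ is closed under products, complex conjugation and translation of $\bx$ by elements of $V$;
\item $\cF$ contains every $1$-bounded function that depends only on the coset $\bx+V$;
\item $\EE_\bx\max_{\xi\neq0}|\EE_y\widehat{F_y}(\bx;\xi)|\leq\epsilon$ for every $F\in\cF$.
\end{enumerate}
Then $[(\EE_yF_y)^\circ]_k\leq16\,\epsilon^{10^{-k}}$ for all $F\in\cF$ and $k\geq1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{main}]
The polynomial $\sum_i\phi_i(\bx)P_i$ is nonconstant unless all the $\phi_i(\bx)$ vanish, so the case $m=0$ follows from Lemma \ref{Weil}.

Let $m\geq1$, assume the case $m-1$, and take $\bv=\bv_m$ and $V=V_m$. Let $\cW$ be the set of all functions
$$W(\bx,y)=f_0(\bx)\prod_{i=1}^{m-1}f_i(\bx+\bv_iP_i(y))\prod_{i=m+1}^t\psi(\phi_i(\bx)P_i(y)),$$
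with the $f_i$ $1$-bounded and the $\phi_i$ arbitrary. To $W\in\cW$ we attach $F(\bx,y)=W(\bx-\bv P_m(y),y)$ and the dual function $f=\EE_yF_y$, so that
\begin{equation}\label{duality}
\EE_\bx f(\bx)g(\bx)=\EE_{\bx,y}W(\bx,y)g(\bx+\bv P_m(y))\qquad\text{for all }g:\FF^D\to\CC.
\end{equation}
Let $\cF$ be the convex hull of these functions $F$. The set $\cW$ is closed under products, conjugation and translation in $\bx$, and it contains all $1$-bounded functions of $\bx$ alone. Hence $\cF$ satisfies (i) and (ii) of Lemma \ref{key}.

By convexity, it is enough to check (iii) when $F$ is attached to some $W\in\cW$. Choose $\xi(\bx)\neq0$, constant on cosets of $V$, at which $\max_{\xi\neq0}|\widehat f(\bx;\xi)|$ is attained. There is a unimodular function $\chi$ with
$$\chi(\bx)\widehat f(\bx;\xi(\bx))=|\widehat f(\bx;\xi(\bx))|,\qquad\chi(\bx+\bv n)=\chi(\bx)\psi(-\xi(\bx)n):$$
impose the first condition at one point of each coset, and extend by the second. By \eqref{duality},
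$$\EE_\bx\max_{\xi\neq0}|\widehat f(\bx;\xi)|=\EE_\bx f(\bx)\chi(\bx)=\EE_{\bx,y}W(\bx,y)\chi(\bx)\psi(-\xi(\bx)P_m(y)).$$
The right-hand side is an instance of $\Lambda_{m-1}$ in which $\phi_m=-\xi$ vanishes nowhere, so it is $O(q^{-c})$. Thus Lemma \ref{key} applies with $\epsilon\ll q^{-c}$.

Now let $W$ be formed from the given $f_i$ and $\phi_i$, and let $f$ be its dual function. Since the degrees increase, the family $(\bv P_m,\bv_1P_1,\dots,\bv_{m-1}P_{m-1})$ is admissible. We apply \eqref{duality}, then Proposition \ref{PET} with $g_1=\overline{f^\circ}/2$, and find that
$$\|f^\circ\|_2^2=\EE_\bx f(\bx)\overline{f^\circ(\bx)}=\EE_{\bx,y}W(\bx,y)\overline{f^\circ(\bx+\bv P_m(y))}\ll[f^\circ]_s^c+q^{-c}$$
for some $s$ depending only on $d$. Lemma \ref{key} now gives $\|f^\circ\|_2\ll q^{-c}$. As $\EE(\cdot|V)$ is self-adjoint, two more uses of \eqref{duality} yield
\begin{align*}
\Lambda_m=\EE_\bx f(\bx)f_m(\bx)&=\EE_\bx f(\bx)\EE(f_m|V)(\bx)+\EE_\bx f^\circ(\bx)f_m(\bx)\\
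&=\EE_{\bx,y}W(\bx,y)\EE(f_m|V)(\bx)+O(q^{-c}).
\end{align*}
The last average is an instance of $\Lambda_{m-1}$, with $f_0\,\EE(f_m|V)$ in place of $f_0$ and with $\phi_m=0$. The inductive hypothesis gives the required formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\epsilon_k=\sup_{F\in\cF}[(\EE_yF_y)^\circ]_k$. By \eqref{trivial}, $\epsilon_1=0$. We claim that for $k\geq2$ and every real $L\geq1$,
\begin{equation}\label{recursion}
\epsilon_k\leq L\epsilon+(L+2)\epsilon_{k-1}^{1/2}+L^{-1/4}.
\end{equation}
This implies the lemma by induction. Indeed, if $\delta=\epsilon^{10^{-k}}$ and $\epsilon_{k-1}\leq16\delta^{10}$, then the choice $L=\delta^{-4}$ gives $\epsilon_k\leq\delta^6+12\delta+\delta\leq16\delta$.

To prove \eqref{recursion}, fix $F\in\cF$ and define
$$\sigma_\bx(\xi)=\EE_y|\widehat{F_y}(\bx;\xi)|^2,\qquad S_\bx=\{0\}\cup\{\xi\in\FF:\sigma_\bx(\xi)>1/L\}.$$
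Both depend on $\bx$ only through $\bx+V$. Parseval's identity gives $\sum_\xi\sigma_\bx(\xi)\leq1$, so $S_\bx$ has at most $L$ nonzero elements. We remove the frequencies in $S_\bx$ by setting
$$G_y(\bx)=F_y(\bx)-\sum_{\xi\in S_\bx}\widehat{F_y}(\bx;\xi)=F_y(\bx)-\EE_n\Big(\sum_{\xi\in S_\bx}\psi(-\xi n)\Big)F_y(\bx+\bv n).$$
Since $S_\bx$ does not depend on $y$, the first formula and (iii) give
\begin{equation}\label{close}
\Big\|\Big(\EE_yF_y\Big)^\circ-\EE_yG_y\Big\|_1\leq L\epsilon.
\end{equation}
For each $n$, the sum in parentheses in the second formula is a function of $\bx+V$ bounded by $L+1$. By (i), (ii) and convexity, $G/(L+2)\in\cF$. By (i) again, the family $\Delta_hG_y/(L+2)^2$ lies in $\cF$ for every $h$, and so
\begin{equation}\label{oscillation}
\Big[\Big(\EE_y\Delta_hG_y\Big)^\circ\Big]_{k-1}\leq(L+2)^2\epsilon_{k-1}.
\end{equation}

It remains to bound the means $M_h=\EE(\EE_y\Delta_hG_y|V)$. From the expansion $G_y(\bx+\bv n)=\sum_{\xi\notin S_\bx}\widehat{F_y}(\bx;\xi)\psi(\xi n)$ and the orthogonality of characters, we get
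\begin{equation}\label{means}
M_h(\bx)=\sum_{\xi\notin S_\bx}\sigma_\bx(\xi)\psi(-\xi h),\qquad\EE_h|M_h(\bx)|^2=\sum_{\xi\notin S_\bx}\sigma_\bx(\xi)^2\leq\frac1L.
\end{equation}
Lemma \ref{vdC}, together with \eqref{trivial}, \eqref{oscillation} and \eqref{means}, now shows that
$$\Big[\EE_yG_y\Big]_k^2\leq\EE_h\Big[\Big(\EE_y\Delta_hG_y\Big)^\circ\Big]_{k-1}+\EE_h\|M_h\|_1\leq(L+2)^2\epsilon_{k-1}+L^{-1/2}.$$
Combining this with \eqref{close} and \eqref{trivial} proves \eqref{recursion}.
\end{proof}

The distinctness of the degrees was used only to ensure that nontrivial linear combinations of the $P_i$ are nonconstant (which forces $t\leq d$) and that the families $(\bv_mP_m,\bv_1P_1,\dots,\bv_{m-1}P_{m-1})$ are admissible. For $D=1$, both facts hold whenever $1,P_1,\dots,P_t$ are linearly independent and listed by nondecreasing degree. The same argument therefore also proves Peluse's theorem \cite{P19}.

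\section{A lower bound for the number of configurations}

\begin{proof}[Proof of Theorem \ref{count}]
Take $m=t$ in Proposition \ref{main}.
\end{proof}

To obtain Corollary \ref{lower}, we combine Theorem \ref{count} with an inequality of Chu \cite[Lemma 1.6]{C}, whose short proof we include.

\begin{lemma}\label{Chu}
Every $f:\FF^D\to[0,1]$ satisfies $\EE_\bx f(\bx)\prod_{i=1}^t\EE(f|V_i)(\bx)\geq(\EE_\bx f(\bx))^{t+1}$.
\end{lemma}

\begin{proof}
Put $u_0=f\prod_{i=1}^t\EE(f|V_i)$ and $u_i=f/\EE(f|V_i)$ for $1\leq i\leq t$, with $0/0=0$. Then $f^{t+1}=u_0u_1\cdots u_t$, and for $i\geq1$ the mean of $u_i$ on each coset of $V_i$ is $0$ or $1$. By H\"older's inequality,
$$\Big(\EE_\bx f(\bx)\Big)^{t+1}\leq\prod_{i=0}^t\EE_\bx u_i(\bx)\leq\EE_\bx u_0(\bx),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Write $|A|=\alpha q^D$ and apply Corollary \ref{lower} to $1_A$. The pairs $(\bx,y)$ with $y=0$ form a proportion $1/q$ of all pairs, and $t\leq d$. Hence the proportion of pairs that have $y\neq0$ and satisfy \eqref{configuration} is at least $\alpha^{d+1}-O(q^{-c})$. This is positive once $\alpha\geq Cq^{-c/(d+1)}$ with $C$ large enough in terms of $d$.
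\end{proof}

\end{document}
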